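\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Corollary}[Thm]{Corollary}
\newtheorem*{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Sact}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\Aub}{\mathcal{A}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
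\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Quantum Statistics from Causal Variational Principles\\[.4em]
\large Size and Regularity Conditions for the Emergence of the Born Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when quantum statistics can emerge from minimizing a causal variational principle. The settings of an experiment enter the action locally in time, the stochastic background is arbitrary, and the outcome is read off from the minimizer. Since minimizers depend on future settings, the theorems of Bell and Montina do not apply.

We prove that, unless its surface layers are exponentially large in $n$, no such model stably produces the almost certain outcomes of all long $n$-qubit circuits better than a coin toss. For finite range and $n\neq2$, the configurations of a surface layer must form a space of dimension at least $2^{n+1}-2$. This value is attained by a causal variational principle whose minimizers obey the Born rule exactly. A second exponential bound holds for infinite, summable range and arbitrarily fragmented measures. Finally, a Lagrangian which is uniformly continuously differentiable in the settings fails already for one qubit.
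\end{abstract}

\section{Introduction}

In the theory of causal fermion systems, space-time and all matter in it are described by a single measure $\rho$, which is required to minimize an action of the form
\[
\Sact(\rho)=\int_\F\int_\F \L(x,y)\,d\rho(x)\,d\rho(y)\:.
\]
If $\F$ is a general space and $\L$ a general non-negative symmetric function, one speaks of a \emph{causal variational principle}. A general many-particle wave function is not among the basic objects. Entanglement is expected to arise from \emph{microscopic mixing}, the fragmentation of $\rho$ into many components~\cite{qft}, and the randomness of outcomes from the unknown microstructure of space-time~\cite{kleiner,FKP}. Kleiner's thesis~\cite{kleiner} closes by asking whether the Born rule emerges when the action is minimized, and whether the theory accounts for the tensor product.

The goal of this paper is to determine what a causal variational principle must look like if its minimizers are to reproduce quantum statistics. To this end, we consider an experiment in which a state in $\C^d$ is prepared, $N$ gates are applied, and a yes-no measurement is made. For $n$ qubits, $d=2^n$. Space-time is cut into time layers, one for each gate. The gates and a random background determine the action, the action is minimized over the whole space-time at once, and the minimizer determines the outcome.

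We demand very little of such a model. It is called \emph{coherent} if, for arbitrarily long circuits, every outcome which is almost certain in quantum theory occurs with probability bounded away from $\frac12$, and occurs stably in the sense that the other outcome costs an additional action of at least $\eta>0$. We do not assume that the model contains wave functions or any linear structure.

\subsection{The Size of Surface Layers}

We work in the \emph{Lipschitz-continuous setting}. Our first result counts degrees of freedom (Theorems~\ref{thmdim} and~\ref{thmex}).

\begin{IntroThm}
Let $d\neq4$ and let the gates be universal. In a coherent model of finite range, the configurations of a surface layer form a space of Hausdorff dimension at least $2d-2$. There is a coherent model of dimension $2d-2$ whose minimizers obey the Born rule exactly.
\end{IntroThm}

One might hope to escape this bound by microscopic mixing, because the measures on a space of small dimension form a space of infinite dimension. Our second result excludes this (Theorem~\ref{thmsize}).

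\begin{IntroThm}
Consider a coherent model for a universal set $\G$ of gates on $n$ qubits, with arbitrary measures and possibly infinite range. Let $s$ be the ratio of $\eta$ to the bound on the interaction across a surface layer, normalized as in~\eqref{sdef}. Let $R$ be the range and $H$ the metric entropy of one time layer of $\F$, both at resolution $s$. Then, with an absolute constant $c>0$,
\[
R\,s^{-2}\,\big(H+R\log|\G|\big)^2\;\geq\;c\:2^{n/3}\:.
\]
\end{IntroThm}

Thus no family of models in which these quantities grow polynomially reproduces the quantum theory of composite systems.

\subsection{The Necessity of Non-Differentiability}

The Lagrangian of the causal action has cusps, which in~\cite{kleiner} are the source of a stochastic term. We find that a lack of smoothness is indispensable (Theorem~\ref{thmsmooth}).

\begin{IntroThm}
If the Lagrangian is uniformly continuously differentiable in the angle of a phase gate, the model is not coherent, whatever the size of its layers.
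\end{IntroThm}

\subsection{Connection to Foundations of Quantum Theory}

Hardy~\cite{hardy} showed that a hidden-variable model of a qubit needs infinitely many states. Montina~\cite{montina} showed that Markovian models which reproduce quantum theory exactly need $2d-2$ continuous variables. His theorem is the closest predecessor of ours, and our dimension bound is the same number. Exponential bounds which tolerate errors follow from communication complexity~\cite{KR}.

These results, like Bell's theorem, assume that hidden variables do not depend on settings chosen later. A minimizer does depend on them. Wharton and Argaman~\cite{WA} emphasize that such ``all-at-once'' models might avoid the exponential growth, and they identify the extension of these models to all quantum phenomena as a grand challenge; see~\cite{WSAS} for recent work on circuits. Brogioli~\cite{brogioli} excludes certain retrocausal models on the basis of conjectures in complexity theory. Our theorems use no such conjecture. For the models defined by minimization as in Section~\ref{secprelim}, they show that the exponential growth cannot be avoided, even approximately.

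The proof shows that coherence forces a copy of the unitary group to appear among the limits of the time evolutions of the model (Theorem~\ref{thmemerge}). The tools come from elsewhere. Idempotent limits of convolution products go back to Csisz\'ar~\cite{csiszar}. The Aubry set is a standard object of weak KAM theory and max-plus algebra (see~\cite{AGW}), and Lemma~\ref{lemaubry} is a continuous, quantitative relative of the description of tropical matrix groups in~\cite{IJK}. Lemma~\ref{lemsample} uses Maurey's sampling method. The exponent $\frac13$ comes from a theorem of Ellis, Kindler, Lifshitz and Minzer~\cite{EKLM}.

The paper is organized as follows. Section~\ref{secprelim} introduces the models. Section~\ref{seclip} proves the two lower bounds, and Section~\ref{secsmooth} treats differentiable Lagrangians. Section~\ref{secex} contains the example. We discuss the hypotheses in Section~\ref{secrem} and list open problems in Section~\ref{secout}.

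\section{Preliminaries}\label{secprelim}

\subsection{Causal Variational Principles with Time Layers}

Let $d\geq2$ and $G=\PU(d)$. We fix a unit vector $\psi\in\C^d$, an orthogonal projection $P\neq0,1$ and a set of gates $\G\subset G$. The set $\G$ is \emph{universal} if it is finite, contains the identity and generates a dense subgroup. A \emph{circuit} is a sequence $(g_1,\dots,g_N)\in\G^N$. Its Born probability for the outcome $1$ is
\[
p(U)=\langle U\psi\,|\,PU\psi\rangle\:,\qquad U=g_N\cdots g_1\:.
\]

The following data are independent of $N$. A time layer of $\F$ is a compact metric space $K$. The possible contents of a layer form a weakly closed set $\X$ of positive measures on $K$ of total volume at most $V$, where $V>0$. It is compact in the metric
\[
\|\sigma-\sigma'\|=\sup\Big\{\Big|\int f\,d(\sigma-\sigma')\Big|\;:\;f:K\to[0,1]\text{ is $1$-Lipschitz}\Big\}\;\leq\;V\:.
\]
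The decay of the interaction is described by numbers $A_1,A_2,\ldots\geq0$ with
\[
0<A:=\sum_{r\geq1}rA_r<\infty\:.
\]
Finally, $\nu\in\R$ is the Lagrange multiplier of the volume constraint.

\begin{Def}\textbf{(Model)}\label{defmodel}
For every $N$, a \emph{model} specifies a finite interval $I\subset\Z$ containing $\{0,\dots,N+1\}$ and a probability space $(\Omega,\Prob)$, the \emph{stochastic background}. For every $\omega\in\Omega$ and every circuit of length $N$, it specifies non-empty sets $\X_t\subset\X$ for $t\in I$, and a continuous symmetric Lagrangian $\L\geq0$ on $\F=I\times K$. Writing $\L_{t,t'}(y,x)=\L((t,y),(t',x))$, we assume:
\begin{itemize}
\item[(i)] \emph{Locality in time.} For $t'\leq t$, the function $\L_{t,t'}$ depends on the circuit only through the gates $g_j$ with $t'\leq j\leq t$. The set $\X_t$ depends on it only through $g_t$, and not at all if $t\notin\{1,\dots,N\}$.
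\item[(ii)] \emph{Decay.} For $t'<t$, the function $\L_{t,t'}$ is bounded by $A_{t-t'}$ and is $A_{t-t'}$-Lipschitz in each argument.
\end{itemize}
A measure $\rho=(\rho_t)_{t\in I}$ on $\F$ is \emph{admissible} if $\rho_t\in\X_t$ for all $t$.
\end{Def}

The layers $t\leq0$ describe the preparation and the layers $t>N$ the measurement. A gate may act as an external field in the Lagrangian. Alternatively, the Lagrangian may be fixed, and the gate may prescribe the part of $\rho_t$ which forms the apparatus. The background may be correlated over arbitrarily long times. Within a layer, interactions may be arbitrarily strong and non-local in space. By~(ii), the surface layer integral of $\L$ between $\{t\leq t_0\}$ and $\{t>t_0\}$ is at most $AV^2$.

\subsection{Outcomes and Coherence}

A model also specifies two disjoint non-empty sets $\Out_0,\Out_1\subset\prod_{t>N}\X_t$, the \emph{pointer readings}. They may depend on $N$ and $\omega$, but not on the circuit. For $o=0,1$ we set
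\[
W_o=\inf\big\{\Sact(\rho)-\nu\rho(\F)\;:\;\rho\text{ admissible},\ (\rho_t)_{t>N}\in\Out_o\big\}\:,\qquad \Delta=W_0-W_1\:,
\]
and assume that $\Delta$ is measurable in $\omega$. Minimization selects the outcome $1$ if $\Delta>0$ and the outcome $0$ if $\Delta<0$.

\begin{Def}\textbf{(Coherence)}\label{defcoh}
A model is \emph{coherent with gap} $\eta>0$ if there is $\gamma>0$ such that, for infinitely many $N$, all circuits of length $N$ satisfy
\begin{equation}\label{coh}
\begin{aligned}
p(U)\geq1-\gamma\quad&\Longrightarrow\quad\Prob(\Delta\geq\eta)\geq\tfrac12+\gamma\:,\\
p(U)\leq\gamma\quad&\Longrightarrow\quad\Prob(\Delta\leq-\eta)\geq\tfrac12+\gamma\:.
\end{aligned}
\end{equation}
\end{Def}

For example, a model is coherent if, for all circuits, it reproduces the Born rule up to an error $\frac13$ and satisfies $\Prob(|\Delta|<\eta)\leq\frac1{12}$. The latter condition holds for small $\eta$ if the background adds to $\Delta$ an independent random bias with a fixed bounded density.

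Shrinking $\X$ to a set which still contains the layers of the minimizers can only increase $|\Delta|$. Conditions on $\X$, such as a bound on the volume or on the number of points, are therefore in effect conditions on the minimizers.

\subsection{Results from the Literature}

We use the following known results.
\begin{itemize}
\item[(R1)] If $\pi$ is a probability measure on a compact metrizable topological semigroup and $\pi*\pi=\pi$, then $\pi=\alpha*\lambda*\alpha'$. Here $\lambda$ is the Haar measure of a compact subgroup, and $\alpha,\alpha'$ are probability measures concentrated on idempotent elements~\cite{pym,HR}; see also~\cite[Chapter~2]{HM}.
\item[(R2)] If the support of a probability measure on a compact metrizable group contains the identity and generates a dense subgroup, its convolution powers converge weakly to the Haar measure~\cite{KI}.
\item[(R3)] Every proper closed subgroup of $\SU(d)$ has codimension at least $m(d)$, where $m(d)=2d-2$ for $d\neq4$ and $m(4)=5$; see~\cite{mann}.
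\item[(R4)] The Hausdorff dimension of a compact metric space is at least its topological dimension~\cite[Chapter~VII]{HW}.
\item[(R5)] There is an absolute constant $c_0>0$ such that every measurable subset of $\SU(d)$ of Haar measure greater than $\exp(-c_0d^{1/3})$ contains elements $x,y,z$ with $xy=z$~\cite[Theorem~1.1]{EKLM}.
\end{itemize}

\section{The Lipschitz-Continuous Setting}\label{seclip}

Throughout this section, $\G$ is universal. We first express the minimization as a product of kernels (Section~\ref{seckernel}). Then we show that the limits of such products contain an image of $\SU(d)$ (Section~\ref{secemerge}), which has a large orbit inside the surface layer (Section~\ref{secgroup}). The lower bounds follow in Section~\ref{secsize}.

\subsection{Surface Layer Kernels}\label{seckernel}

A \emph{past} is a sequence $z=((\sigma_0,h_0),(\sigma_1,h_1),\dots)$ in $\X\times\G$, listing measures and gates backwards in time. We set
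\[
\dist(z,z')=2V\sum_{j\geq0}\sum_{r>j}A_r\,D_j(z,z')\:,\qquad
D_j(z,z')=\begin{cases}\|\sigma_j-\sigma'_j\|&\text{if $h_i=h'_i$ for all $i\leq j$}\:,\\ V&\text{otherwise}\:.\end{cases}
\]
Since $\sum_j\sum_{r>j}A_r=A$, this pseudo-metric is continuous in the product topology. Identifying pasts at distance zero gives a compact metric space $Z$, which does not depend on $N$ or $\omega$.

For a bounded function $f$ we write $\osc f=\sup f-\inf f$. Let $\K$ be the set of functions $k:Z\times Z\to\R$ which are $1$-Lipschitz in each argument, taken modulo additive constants. By the Arzel\`a--Ascoli theorem, $\K$ is compact in the metric $\osc(k-k')$. The product
\[
(k\otimes l)(y,x)=\min_{z\in Z}\big(k(y,z)+l(z,x)\big)
\]
is associative, preserves $\K$ and satisfies
\begin{equation}\label{nonexp}
\osc(k\otimes l-k'\otimes l')\leq\osc(k-k')+\osc(l-l')\:.
\end{equation}
Thus $\K$ is a compact topological semigroup. It acts on $C(Z)/\R$ by $(k\otimes v)(y)=\min_z(k(y,z)+v(z))$, and the analog of~\eqref{nonexp} holds for this action. We refer to $k(\cdot,x)\in C(Z)/\R$ as a \emph{column} of $k$.

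\begin{Prp}\textsc{(Factorization)}\label{prpfac}
For every $N$ and $\omega$, there are kernels $k_t^g\in\K$ for $1\leq t\leq N$ and $g\in\G$, and a $1$-Lipschitz function $\Psi:\K\to\R$, such that for all circuits of length $N$,
\[
\Delta=\Psi\big(k_N^{g_N}\otimes\cdots\otimes k_1^{g_1}\big)\:.
\]
\end{Prp}

The idea is to allow the past to be misreported at every time, at a price which exactly cancels the largest possible gain.

\begin{proof}
Fix $N$ and $\omega$. For $t\in I$ and a past $z$, let
\[
E_t(z)=\iint\L_{t,t}\,d\sigma_0\,d\sigma_0-\nu\sigma_0(K)+2\sum_{j\geq1}\iint\L_{t,t-j}(y,x)\,d\sigma_0(y)\,d\sigma_j(x)\:.
\]
Here the Lagrangian is evaluated for the gates $g_{t-j}=h_j$, which is meaningful by~(i). Gate labels at times outside $\{1,\dots,N\}$ are ignored, and terms with $t-j\notin I$ are omitted. We put $E_t=0$ for $t\notin I$. Then $\Sact(\rho)-\nu\rho(\F)$ is the sum of the $E_t$, evaluated on the pasts formed by $\rho$ and the circuit. Missing entries of these pasts are filled in a fixed way.

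Writing $(w,z)$ for the past obtained by placing a finite sequence $w$ in front of $z$, we define the pseudo-metric
\[
\delta_t(z,z')=\sum_{i\geq1}\;\sup_{w\in(\X\times\G)^i}\big|E_{t+i}(w,z)-E_{t+i}(w,z')\big|\:.
\]
All terms which involve only layers of $w$ cancel. Therefore
\begin{equation}\label{deltabound}
\delta_t(z,z')\leq2V\sum_{j\geq0}\sum_{r>j}\;\sup\Big|\int\L_{t-j+r,\,t-j}(y,\cdot)\,d\sigma_j-\int\L'_{t-j+r,\,t-j}(y,\cdot)\,d\sigma'_j\Big|\:,
\end{equation}
where $\L$ and $\L'$ use the gate labels of $z$ and $z'$, respectively, and the supremum is over $y\in K$ and the common gates after time $t$. By~(i) and~(ii), it follows that $\delta_t\leq\dist$. Moreover, the definition gives for every $w\in\X\times\G$
\begin{equation}\label{deltarec}
\big|E_t(w,z)-E_t(w,z')\big|+\delta_t\big((w,z),(w,z')\big)\leq\delta_{t-1}(z,z')\:.
\end{equation}

Let $\X_t(g)$ be the set $\X_t$ for $g_t=g$, and define
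\[
k_t^g(y,z)=\inf_{w\in\X_t(g)\times\{g\}}\Big(E_t(w,z)+\delta_t\big(y,(w,z)\big)\Big)\:.
\]
The triangle inequality and~\eqref{deltarec} yield
\begin{equation}\label{klip}
\big|k_t^g(y,z)-k_t^g(y',z')\big|\leq\delta_t(y,y')+\delta_{t-1}(z,z')\:,
\end{equation}
so that $k_t^g\in\K$.

Given a circuit and $0\leq t\leq N$, let $f_t^o(z)$ be the infimum of $\sum_{t'>t}E_{t'}$ over all admissible continuations of $z$ with the actual gates and with pointer reading $o$. This function is $1$-Lipschitz with respect to $\delta_t$. Hence $f_t^o(z)=\inf_y(f_t^o(y)+\delta_t(y,z))$, and consequently
\[
f_{t-1}^o(z)=\inf_{w\in\X_t(g_t)\times\{g_t\}}\big(E_t(w,z)+f_t^o(w,z)\big)=\inf_y\big(f_t^o(y)+k_t^{g_t}(y,z)\big)\:.
\]
Iterating and setting $k=k_N^{g_N}\otimes\cdots\otimes k_1^{g_1}$, we obtain
\[
W_o=\inf_{y,\,\rho_-}\Big(f_N^o(y)+k\big(y,z(\rho_-)\big)+\Sact(\rho_-)-\nu\rho_-(\F)\Big)\:.
\]
Here $\rho_-$ runs over the admissible measures on the layers $t\leq0$, and $z(\rho_-)$ is the corresponding past. The circuit enters this formula only through $k$. Replacing $k$ by $k'$ changes each $W_o$ by an amount between $\inf(k'-k)$ and $\sup(k'-k)$. Thus $W_0-W_1$ defines a $1$-Lipschitz function on $\K$.
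\end{proof}

\subsection{The Emergence of the Unitary Group}\label{secemerge}

Let $\T\subset\K$ be the smallest closed subsemigroup which contains the kernels $k_t^g$ for all $N$, $\omega$, $t$ and $g$. It can be regarded as the semigroup of time evolutions of the model.

\begin{Thm}\textsc{(Emergence of the unitary group)}\label{thmemerge}
If the model is coherent with gap $\eta$, there are a continuous semigroup homomorphism $\Theta:\SU(d)\to\T$ and an element $u\in\SU(d)$ with
\[
\osc\big(\Theta(u)-\Theta(1)\big)>\eta\:.
\]
\end{Thm}

Before giving the proof, we recall a standard lifting property.

\begin{Lemma}\label{lemlift}
Let $\Xi$ be a compact metrizable group and $\Xi\to G$ a continuous surjective homomorphism. Then the quotient map $\SU(d)\to G$ lifts to a continuous homomorphism $\SU(d)\to\Xi$.
\end{Lemma}
\begin{proof}
By the Peter--Weyl theorem, $\Xi$ is the inverse limit of a sequence of surjections $\Xi_{j+1}\to\Xi_j$ of compact Lie groups, with $\Xi_0=G$. Each induced surjection of Lie algebras splits, because the orthogonal complement of its kernel with respect to an invariant scalar product is an ideal. Composing the splittings gives compatible homomorphisms from $\mathfrak{su}(d)$ to the Lie algebras of the $\Xi_j$. As $\SU(d)$ is simply connected, they integrate to compatible homomorphisms $\SU(d)\to\Xi_j$.
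\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmemerge}]
Assume on the contrary that
\begin{equation}\label{rigid}
\osc\big(\Theta(u)-\Theta(1)\big)\leq\eta\qquad\text{for all such $\Theta$ and all $u$}\:.
\end{equation}
Let $\gamma$ be as in Definition~\ref{defcoh}. We choose $U_0,U_1\in G$ with $p(U_o)=o$ and set $h=U_1U_0^{-1}$. Let $\phi\geq0$ be a continuous function on $G$ with Haar integral one, supported so close to $U_1$ that
\[
\phi(U)\neq0\;\Rightarrow\;p(U)\geq1-\gamma\:,\qquad\phi(hU)\neq0\;\Rightarrow\;p(U)\leq\gamma\:.
\]
Let $\chi(x)=\min(1,\max(0,x/\eta))$. For a probability measure $\pi$ on the compact semigroup $\T\times G$, define
\[
\D(\pi)=\sup_{\Psi,\,a,\,b}\int\Big(\chi\big(\Psi(k)\big)\,\phi(aUb)-\chi\big(\Psi(k)+\eta\big)\,\phi(haUb)\Big)\,d\pi(k,U)\:.
\]
The supremum is over all $1$-Lipschitz functions $\Psi:\T\to\R$ and all $a,b\in G$. The integrands are uniformly bounded and equicontinuous, so that $\D$ is weakly continuous. By~\eqref{nonexp}, the family of integrands is preserved when $(k,U)$ is multiplied on either side by a fixed element. Integrating over this element, we find that
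\begin{equation}\label{mono}
\D(\pi'*\pi)\leq\D(\pi)\qquad\text{and}\qquad\D(\pi*\pi')\leq\D(\pi)\:.
\end{equation}

\emph{Step 1: Long products with $\D\geq\gamma$.} Let $\mu$ be the uniform distribution on $\G$, and let $N$ be a length for which~\eqref{coh} holds. Choose the gates independently with law $\mu$, independently of $\omega$. Then
\[
\E\big[\chi(\Delta)\,\phi(U)-\chi(\Delta+\eta)\,\phi(hU)\big]\geq\big(\tfrac12+\gamma\big)\int\phi(U)\,d\mu^{*N}-\big(\tfrac12-\gamma\big)\int\phi(hU)\,d\mu^{*N}\:.
\]
By~(R2), the right side tends to $2\gamma$. Hence, for arbitrarily large $N$, there is an $\omega$ for which the average over the gates alone is at least $\gamma$. For this $\omega$, the pairs $(k_t^{g_t},g_t)$ are independent. Denoting their laws by $\pi_t$, Proposition~\ref{prpfac} gives $\D(\pi_N*\cdots*\pi_1)\geq\gamma$.

\emph{Step 2: An idempotent with $\D\geq\gamma$.} By~\eqref{mono}, the same bound holds for every product $\pi_{t,t'}:=\pi_t*\cdots*\pi_{t'+1}$ of consecutive factors. The probability measures on $\T\times G$ form a compact metrizable space on which convolution is continuous. A diagonal argument as $N\to\infty$ therefore gives an infinite sequence $\pi_1,\pi_2,\ldots$, each with $G$-marginal $\mu$, such that $\D(\pi_{t,t'})\geq\gamma$ for all $t'<t$.

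We apply Ramsey's theorem for pairs to finer and finer finite partitions of this space of measures, and again pass to a diagonal sequence. This gives times $t_1<t_2<\cdots$ and a measure $\pi$ such that $\pi_{t_j,t_i}\to\pi$ as $i\to\infty$, uniformly in $j>i$. The identity $\pi_{t_{3i},t_i}=\pi_{t_{3i},t_{2i}}*\pi_{t_{2i},t_i}$ shows that $\pi*\pi=\pi$. By~(R2), the $G$-marginal of $\pi$ is the Haar measure. By continuity, $\D(\pi)\geq\gamma$.

\emph{Step 3: This idempotent has $\D\leq0$.} The only idempotent element of $G$ is the identity. Thus, by~(R1), $\pi$ is the law of
\[
(k,U)=(e'\otimes l\otimes e'',\,U)\:,
\]
where $(l,U)$ is Haar distributed on a compact subgroup $\Xi\subset\T\times G$ and is independent of $(e',e'')$. Since $U$ is Haar distributed on $G$, the projection $\Xi\to G$ is surjective. Lemma~\ref{lemlift} gives a continuous homomorphism $u\mapsto(\Theta(u),[u])\in\Xi$.

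Given $\Psi$, $a$ and $b$, choose $u$ with $[u]=a^{-1}ha$ and set $k'=e'\otimes\Theta(u)\otimes l\otimes e''$. By the invariance of the Haar measure of $\Xi$, the pair $(k',[u]U)$ again has law $\pi$. Since $\Theta(1)\otimes l=l$, the inequalities~\eqref{nonexp} and~\eqref{rigid} give $\Psi(k')\leq\Psi(k)+\eta$. Therefore
\[
\E\big[\chi(\Psi(k))\,\phi(aUb)\big]=\E\big[\chi(\Psi(k'))\,\phi(haUb)\big]\leq\E\big[\chi(\Psi(k)+\eta)\,\phi(haUb)\big]\:.
\]
Hence $\D(\pi)\leq0$, in contradiction to Step~2.
\end{proof}

\subsection{Groups of Kernels}\label{secgroup}

Theorem~\ref{thmemerge} alone gives no bound on $Z$, because $\K$ is in general infinite-dimensional. The next lemma shows that a \emph{group} of kernels can do no more than permute certain columns of its neutral element.

\begin{Lemma}\label{lemaubry}
Let $\Gamma\subset\K$ be a subgroup with neutral element $e$. There is a non-empty set $\Aub\subset Z$ such that for every $k\in\Gamma$:
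\begin{itemize}
\item[\rm(a)] For every $a\in\Aub$, the column $k(\cdot,a)=k\otimes e(\cdot,a)$ is a column of $e$.
\item[\rm(b)] $\osc(k-e)\leq2\sup_{a\in\Aub}\osc\big(k(\cdot,a)-e(\cdot,a)\big)$.
\end{itemize}
\end{Lemma}
\begin{proof}
We first fix the additive constants. If $e\otimes e=e+c$, we replace $e$ by $e-c$ to arrange that $e\otimes e=e$ as functions. For any representative of $k$, we have $k\otimes e=k+c'$, and multiplying by $e$ on the right shows that $c'=0$. Likewise $e\otimes k=k$. We choose the representative $\bar k$ of the inverse such that $k\otimes\bar k=e$. Computing $k\otimes\bar k\otimes k$ in two ways shows that also $\bar k\otimes k=e$.

The identity $e\otimes e=e$ implies the triangle inequality $e(y,x)\leq e(y,z)+e(z,x)$, and thus $e(z,z)\geq0$. We let $\Aub=\{a:e(a,a)=0\}$ be the Aubry set and claim that
\begin{equation}\label{aubry}
e(y,x)=\min_{a\in\Aub}\big(e(y,a)+e(a,x)\big)\:.
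\end{equation}
Set $z_0=x$, and choose $z_{i+1}$ inductively such that $e(y,z_i)=e(y,z_{i+1})+e(z_{i+1},z_i)$. Summing these identities and using the triangle inequality, we obtain for $1\leq i<j$
\[
e(y,x)\geq e(y,z_j)+e(z_j,z_i)+e(z_i,x)\:.
\]
An accumulation point $a$ of the sequence therefore satisfies
\[
e(y,x)\geq e(y,a)+e(a,a)+e(a,x)\geq e(y,x)+e(a,a)\:.
\]
Hence $a\in\Aub$, and~\eqref{aubry} follows.

(a) Since $(\bar k\otimes k)(a,a)=0$, there is $b\in Z$ with $\bar k(a,b)+k(b,a)=0$. For every $y$,
\[
k(y,a)\leq e(y,b)+k(b,a)\leq k(y,a)+\bar k(a,b)+k(b,a)=k(y,a)\:.
\]
Thus $k(\cdot,a)$ and $e(\cdot,b)$ differ by a constant.

(b) Let $\alpha_a$ and $\beta_a$ be the minimum and maximum of $k(\cdot,a)-e(\cdot,a)$, and set $\kappa=\sup_{a\in\Aub}(\beta_a-\alpha_a)$. The action of $k$ on functions is monotone and commutes with the addition of constants. By induction,
\[
e(\cdot,a)+j\alpha_a\leq k^{\otimes j}(\cdot,a)\leq e(\cdot,a)+j\beta_a\qquad\text{for all $j\geq1$}\:.
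\]
As $\osc k^{\otimes j}\leq2\diam Z$, it follows that $\alpha_{a'}\leq\beta_a$ for all $a,a'\in\Aub$. Hence $\beta_{a'}-\alpha_a\leq2\kappa$, so that the values of $k-e$ on $Z\times\Aub$ lie in an interval of length $2\kappa$. Combining $k=k\otimes e$ with~\eqref{aubry} gives $k(y,x)=\min_{a\in\Aub}(k(y,a)+e(a,x))$. Comparing with~\eqref{aubry}, we see that all values of $k-e$ lie in this interval.
\end{proof}

\begin{Corollary}\label{cororbit}
If the model is coherent with gap $\eta$, there are $e\in\T$ and a set $O$ of columns of $e$ with $\diam O>\eta/2$ on which $\SU(d)$ acts continuously, transitively and isometrically.
\end{Corollary}
\begin{proof}
Apply Lemma~\ref{lemaubry} to the image of the homomorphism $\Theta$ of Theorem~\ref{thmemerge}, with $e=\Theta(1)$. By~(b), there is $a\in\Aub$ for which the orbit $O=\{\Theta(u)\otimes e(\cdot,a):u\in\SU(d)\}$ has diameter greater than $\eta/2$. By~(a), it consists of columns of $e$. Each $\Theta(u)$ acts on $O$ as a $1$-Lipschitz map with a $1$-Lipschitz inverse, and hence isometrically.
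\end{proof}

\subsection{The Size of Surface Layers}\label{secsize}

\begin{Thm}\textsc{(Dimension of a surface layer)}\label{thmdim}
Let $\G$ be universal, and assume that $A_r=0$ for $r>R$. If the model is coherent, then the Hausdorff dimension of $\X^R$ is at least $m(d)$.

In particular, if $K$ is a compact subset of a $q$-dimensional Riemannian manifold and every measure in $\X$ is supported on at most $L$ points, then
\[
RL\,(q+1)\geq m(d)\:.
\]
\end{Thm}
\begin{proof}
The orbit $O$ of Corollary~\ref{cororbit} is homeomorphic to the quotient of $\SU(d)$ by a proper closed subgroup. By~(R3) and~(R4), its Hausdorff dimension is at least $m(d)$. It lies in the image of the $2$-Lipschitz map $x\mapsto e(\cdot,x)$ on $Z$. Since $\dist$ involves only the first $R$ entries of a past, $Z$ is a finite union of Lipschitz images of $\X^R$. This proves the first claim.

For the second, we parametrize the measures by their points and weights. This exhibits $\X^R$ as a Lipschitz image of a subset of $(K\times[0,V])^{RL}$.
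\end{proof}

We now allow arbitrary measures and infinite range. Given $\eta$, set
\begin{equation}\label{sdef}
s=\min\Big(1,\;\frac{\eta}{200\,AV^2}\Big)\:.
\end{equation}
Choose an integer $R\geq1$ with $\sum_{r>R}rA_r\leq sA$, and let $H$ be the logarithm of the cardinality of a finite $s$-net of $K$. We abbreviate $J=H+R\log|\G|$.

\begin{Thm}\textsc{(Size of a surface layer)}\label{thmsize}
Let $\G$ be universal. If the model is coherent with gap $\eta$, then
\[
6R\,s^{-2}J^2\geq c_0\,d^{1/3}\:.
\]
\end{Thm}

Fragmentation does not help because the future feels a measure only through its potential, and this potential is reproduced by a few sampled points.

\begin{Lemma}\label{lemsample}
There is an integer $M$ with $\log M\leq6Rs^{-2}J^2$ such that, for all $N$, $\omega$ and $t$, the pasts can be divided into at most $M$ classes of $\delta_t$-diameter at most $14sAV^2$.
\end{Lemma}
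\begin{proof}
We first sort the pasts by their labels $h_0,\dots,h_{R-1}$. Fix these labels and an index $j<R$. Consider the functions
\[
f=A_r^{-1}\,\L_{t-j+r,\,t-j}(y,\cdot)\:,
\]
where $j<r\leq R$ and $A_r>0$, the point $y$ lies in the net, and the gates after time $t$ are arbitrary. There are at most $Re^J$ such functions. They are $1$-Lipschitz and take values in $[0,1]$.

Given $\sigma\in\X$, we move its mass to the nearest points of the net, obtaining a measure $\sigma^\circ$. This changes each $\int f\,d\sigma$ by at most $sV$. We complete $\sigma^\circ/V$ to a probability measure by adding a dummy point at which all $f$ vanish. From this probability measure we draw $L=\lceil s^{-2}\log(2Re^J)\rceil$ independent points, and we let $\hat\sigma$ give the weight $V/L$ to each. By Hoeffding's inequality, the probability that $|\int f\,d(\hat\sigma-\sigma^\circ)|>sV$ for some $f$ is at most $2Re^Je^{-2Ls^2}<1$. Hence we can assign to every $\sigma$ a measure $\hat\sigma$, out of at most $(1+e^H)^L$ possibilities, such that
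\[
\Big|\int f\,d(\sigma-\hat\sigma)\Big|\leq2sV\qquad\text{for all $f$}\:.
\]

We place two pasts in the same class if their labels $h_j$ and their measures $\hat\sigma_j$ agree for all $j<R$. Then, for $r\leq R$, the difference in~\eqref{deltabound} is at most $4sVA_r$ if $y$ lies in the net, and hence at most $6sVA_r$ for all $y$. These terms contribute at most $12sAV^2$. The terms with $r>R$ contribute at most $2V^2\sum_{r>R}rA_r\leq2sAV^2$.

It remains to count the classes. Since $\log2\leq\log(2R)\leq R\log|\G|\leq J$, we have $L\leq4s^{-2}J$ and $\log(1+e^H)\leq J$. Thus $M=|\G|^R(1+e^H)^{LR}$ satisfies $\log M\leq J+4Rs^{-2}J^2\leq6Rs^{-2}J^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsize}]
By~\eqref{klip} and Lemma~\ref{lemsample}, among any $M+1$ columns of $k_t^g$ there are two at distance at most $28sAV^2\leq\eta/6$. Consider the set of all kernels which do not have $M+1$ columns at mutual distances greater than $\eta/6$. This set is closed. It is also preserved by multiplication from the left, which acts on columns as a $1$-Lipschitz map. It therefore contains $\T$, and in particular the kernel $e$ of Corollary~\ref{cororbit}.

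Fix $v\in O$ and set $|u|=\osc(uv-v)$ for $u\in\SU(d)$. Since the action is isometric, $|u^{-1}|=|u|$ and $|uu'|\leq|u|+|u'|$. Let $B=\{u:|u|\leq\eta/6\}$. A maximal subset $\{u_iv\}$ of $O$ with mutual distances greater than $\eta/6$ has at most $M$ points, and the sets $u_iB$ cover $\SU(d)$. Hence $B$ has Haar measure at least $1/M$.

Assume that $\log M<c_0d^{1/3}$. For any $u$, we apply~(R5) to the set $uB$ and find $b_1,b_2,b_3\in B$ with $ub_1\,ub_2=ub_3$. Then $u=b_1^{-1}b_3b_2^{-1}$, so that $|u|\leq\eta/2$. It follows that $\diam O\leq\eta/2$, a contradiction.
\end{proof}

\section{The Differentiable Setting}\label{secsmooth}

We now consider a Ramsey experiment on a single qubit. Let $d=2$, $\psi=(1,1)/\sqrt2$ and $P=|\psi\rangle\langle\psi|$, and let $\G$ contain the phase gates $g(\theta)=\mathrm{diag}(1,e^{i\theta})$ for $\theta\in\R/2\pi\Z$. The circuit which repeats $g(\theta)$ has the Born probability $\frac12(1+\cos N\theta)$. We denote its action by $\Sact_\theta$.

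We assume that the admissible measures do not depend on $\theta$, and that for all $N$, $\omega$, $\theta$ and all admissible $\rho$,
\begin{equation}\label{semiconc}
\Sact_{\theta+\tau}(\rho)+\Sact_{\theta-\tau}(\rho)-2\Sact_\theta(\rho)\leq N\tau\,\varpi(\tau)\qquad\text{for $\tau>0$}\:,
\end{equation}
where $\varpi\geq0$ is a fixed function with $\varpi(\tau)\to0$ as $\tau\searrow0$.

This condition holds if the Lagrangian is \emph{uniformly continuously differentiable}, meaning that $\partial_\theta\L_{t,t'}$ exists and has a modulus of continuity $a_{|t-t'|}\,\varpi_0$ in $\theta$, with $\sum_r(1+r)a_r<\infty$. Indeed, the second difference of $\L_{t,t-r}$ is then at most $a_r\tau\varpi_0(\tau)$, and by~(i) at most $N+r$ of these functions depend on $\theta$.

\begin{Thm}\textsc{(Necessity of non-differentiability)}\label{thmsmooth}
Assume~\eqref{semiconc}. If~\eqref{coh} holds for the circuits of length $N$, then
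\[
4\gamma^2\eta\leq\pi\,\varpi(\pi/N)\:.
\]
In particular, the model is not coherent. If $\varpi(\tau)=C\tau$, then $N\leq\pi^2C/(4\gamma^2\eta)$.
\end{Thm}
\begin{proof}
Consider the angles $\theta_j=j\pi/N$ with $j\in\Z/2N\Z$. The Born probability is one for even $j$ and zero for odd $j$. For a function $f$ of $j$, let $\langle f\rangle$ be its mean, and set $\partial f(j)=f(j+1)-f(j)$ and $\partial^2f(j)=f(j+1)+f(j-1)-2f(j)$.

Fix $\omega$ and put $b=\pi\varpi(\pi/N)$. Using almost minimizing measures for $\theta_j$ as competitors for $\theta_{j\pm1}$, we infer from~\eqref{semiconc} that $\partial^2W_o\leq b$. Since $\langle\partial^2W_o\rangle=0$, it follows that $\langle|\partial^2W_o|\rangle\leq2b$, and thus $\langle|\partial^2\Delta|\rangle\leq4b$.

Let $X=\min(1,\max(0,(\Delta+\eta)/(2\eta)))$. This is a non-decreasing function of $\Delta$ with Lipschitz constant $1/(2\eta)$. Summation by parts gives
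\[
2\eta\,\big\langle(\partial X)^2\big\rangle\leq\big\langle\partial X\,\partial\Delta\big\rangle=-\big\langle(X-\tfrac12)\,\partial^2\Delta\big\rangle\leq2b\:.
\]
By Jensen's inequality, $\langle(\partial\,\E X)^2\rangle\leq b/\eta$. On the other hand, \eqref{coh} implies that $\E X\geq\frac12+\gamma$ for even $j$ and $\E X\leq\frac12-\gamma$ for odd $j$. This gives the result.
\end{proof}

\section{Example: A Causal Variational Principle on Projective Space}\label{secex}

Let $K$ be the manifold of orthogonal projections of rank one on $\C^d$, with the distance given by the operator norm. It has dimension $2d-2$ and diameter one. The function $x\mapsto\tr(Px)$ is $1$-Lipschitz, because the non-zero eigenvalues of $x-y$ are $\pm\|x-y\|$. We set $x_\psi=|\psi\rangle\langle\psi|$ and choose two orthogonal projections $y_0,y_1\in K$ as pointer positions.

The background is a number $\xi$ which is uniformly distributed on $[0,1]$, as in the familiar hidden-variable rule going back to Bell (see~\cite{montina}). We set
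\[
b_1(x)=\max\big(0,\xi-\tr(Px)\big)\:,\qquad b_0(x)=\max\big(0,\tr(Px)-\xi\big)\:,
\]
and $\Lambda(y,x)=\min_{o}(\|y-y_o\|+b_o(x))$. We choose $I=\{0,\dots,N+1\}$, $\nu=2$ and
\begin{align*}
\L_{0,0}(y,x)&=1+\tfrac12\|x-x_\psi\|+\tfrac12\|y-x_\psi\|\:,&\L_{t,t}&=1\quad(t\geq1)\:,\\
\L_{t,t-1}(y,x)&=\tfrac12\|y-g_txg_t^{-1}\|\quad(1\leq t\leq N)\:,&\L_{N+1,N}&=\tfrac12\Lambda\:.
\end{align*}
Layers which are not adjacent do not interact. Thus~(i) and~(ii) hold with $A_1=\frac12$ and $A_r=0$ for $r>1$. The reading $\Out_o$ consists of the measures which have more than half of their volume within distance $\frac13$ of $y_o$.

\begin{Thm}\textsc{(Exact Born rule)}\label{thmex}
For every circuit and almost every $\xi$, the functional $\Sact(\rho)-2\rho(\F)$ has a unique minimizer among all finite positive measures on $\F$. It consists of one point of weight one in every layer, and it has the reading $1$ with probability $p(U)$. Choosing $\X_t=\X=\{\delta_x:x\in K\}$ gives a model of range one and dimension $2d-2$ which is coherent with gap $\frac1{48}$.
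\end{Thm}
\begin{proof}
With $m_t=\rho_t(K)$, we have
\begin{align*}
\Sact(\rho)-2\rho(\F)+N+2={}&\sum_t(m_t-1)^2+m_0\int\|x-x_\psi\|\,d\rho_0(x)\\
&+\sum_{t=1}^N\iint\|y-g_txg_t^{-1}\|\,d\rho_t(y)\,d\rho_{t-1}(x)+\iint\Lambda\,d\rho_{N+1}\,d\rho_N\:.
\end{align*}
All terms are non-negative. Let $\xi\neq p(U)$ and $x_*=Ux_\psi U^{-1}$. The sum vanishes precisely if $\rho_0,\dots,\rho_N$ are the Dirac measures along the orbit from $x_\psi$ to $x_*$, and $\rho_{N+1}=\delta_{y_o}$ with $b_o(x_*)=0$. This means $o=1$ if $\xi<p(U)$, and $o=0$ otherwise.

To estimate the gap, let $\rho$ have the opposite reading. If some $m_t<\frac12$, the sum is at least $\frac14$. Otherwise, we draw independent points $x_t$ with laws $\rho_t/m_t$. The gates act isometrically, and $\Lambda$ is $1$-Lipschitz in $x$. Hence the sum is at least
\[
\tfrac14\,\E\big[\|x_N-x_*\|+\Lambda(x_{N+1},x_N)\big]\geq\tfrac14\,\E\,\Lambda(x_{N+1},x_*)\geq\tfrac18\min\big(|\xi-p(U)|,\tfrac23\big)\:.
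\]
It follows that $|\Delta|\geq|\xi-p(U)|/12$. Thus~\eqref{coh} holds for all $N$ with $\eta=\frac1{48}$ and $\gamma=\frac18$.
\end{proof}

The minimizer also minimizes $\Sact$ at fixed total volume, so that this is a causal variational principle in the compact setting of~\cite{kleiner}. The example is built to obey the Born rule. Its purpose is to show that Theorem~\ref{thmdim} is sharp for $d\neq4$, and that Theorem~\ref{thmsmooth} does not extend to Lipschitz-continuous Lagrangians. Here $R$ and $s$ are absolute constants and $H=O(d)$, so that Theorem~\ref{thmsize} is optimal up to the power of $d$.

\section{Clarifying Remarks}\label{secrem}

\begin{Remark}\textsc{(The gap cannot be omitted)}
Number the gates by $0,\dots,|\G|-1$. In the example, replace $K$ by $[0,1]$, the initial point by $0$, the pointer positions by $0$ and $1$, and the action of the gate $j$ by $x\mapsto(x+j)/|\G|$. Then the digits of $x_N$ store the circuit. Let $b_1$ be the distance to the set of codes of circuits with $p(U)>\xi$, and $b_0$ the distance to the set of remaining codes, where the distance to the empty set is one. This one-dimensional model obeys the Born rule exactly. Its outcomes, however, are decided by differences of the action which tend to zero as $N\to\infty$.
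\end{Remark}

\begin{Remark}\textsc{(Free fermions)}
The example works for any group which acts isometrically on a compact space of states. For $k$ fermions in $f$ modes, Slater determinants and one-particle gates require only a Grassmannian of dimension $2k(f-k)$. For gates which are universal on $\Lambda^k\C^f$, our bounds apply with $d=\binom fk$. The exponential cost thus arises from the interaction.
\end{Remark}

\begin{Remark}\textsc{(The setting of causal fermion systems)}
The Lagrangian of the causal action principle is locally H\"older continuous~\cite{FL}. This is covered by replacing the metric of $K$ by a power of it. Theorem~\ref{thmsize} therefore applies whenever an experiment is described by compact layers of bounded volume whose interaction decays as in~(ii), regardless of the number of components of the measure. We do not verify these hypotheses for the regularized Dirac sea. Nor do our theorems make a statement about critical points which are not minimizers, or about effective descriptions such as~\cite{FKP} which start from a wave equation.
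\end{Remark}

\section{Outlook}\label{secout}

We close with three problems which our methods leave open.
\begin{itemize}
\item The proof of Theorem~\ref{thmemerge} uses compactness. In contrast to Theorem~\ref{thmsmooth}, it does not estimate the circuit length at which a small model must fail. An effective bound would be needed for an experimental test.
\item The case $\sum_rrA_r=\infty$ is not covered. It is of interest because the surface layer integrals of the Minkowski vacuum in~\cite{kleiner} converge only conditionally.
\item Theorem~\ref{thmdim} shows that there must be room for the wave function. It remains to decide whether a natural Lagrangian with sufficiently large layers produces the Born rule without being designed for it.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{AGW} M.~Akian, S.~Gaubert and C.~Walsh, \emph{The max-plus Martin boundary}, Doc. Math. \textbf{14} (2009), 195--240.
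\bibitem{brogioli} D.~Brogioli, \emph{A no-go theorem for sequential and retro-causal hidden-variable theories based on computational complexity}, arXiv:2409.11792.
\bibitem{csiszar} I.~Csisz\'ar, \emph{On infinite products of random elements and infinite convolutions of probability distributions on locally compact groups}, Z. Wahrsch. Verw. Gebiete \textbf{5} (1966), 279--295.
\bibitem{EKLM} D.~Ellis, G.~Kindler, N.~Lifshitz and D.~Minzer, \emph{Product mixing in compact Lie groups}, arXiv:2401.15456; Proc. STOC 2024.
\bibitem{qft} F.~Finster, \emph{Perturbative quantum field theory in the framework of the fermionic projector}, J. Math. Phys. \textbf{55} (2014), 042301.
\bibitem{FKP} F.~Finster, J.~Kleiner and C.F.~Paganini, \emph{Causal fermion systems as an effective collapse theory}, arXiv:2405.19254.
\bibitem{FL} F.~Finster and M.~Lottner, \emph{Banach manifold structure and infinite-dimensional analysis for causal fermion systems}, Ann. Global Anal. Geom. \textbf{60} (2021), 313--354.
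\bibitem{hardy} L.~Hardy, \emph{Quantum ontological excess baggage}, Stud. Hist. Philos. Mod. Phys. \textbf{35} (2004), 267--276.
\bibitem{HR} M.~Heble and M.~Rosenblatt, \emph{Idempotent measures on a compact topological semigroup}, Proc. Amer. Math. Soc. \textbf{14} (1963), 177--184.
\bibitem{HM} G.~H\"ogn\"as and A.~Mukherjea, \emph{Probability Measures on Semigroups}, 2nd ed., Springer, 2011.
\bibitem{HW} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.
\bibitem{IJK} Z.~Izhakian, M.~Johnson and M.~Kambites, \emph{Tropical matrix groups}, arXiv:1203.2449.
\bibitem{KI} Y.~Kawada and K.~It\^o, \emph{On the probability distribution on a compact group~I}, Proc. Phys.-Math. Soc. Japan \textbf{22} (1940), 977--998.
\bibitem{KR} B.~Klartag and O.~Regev, \emph{Quantum one-way communication can be exponentially stronger than classical communication}, Proc. STOC 2011, 31--40.
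\bibitem{kleiner} J.~Kleiner, \emph{Dynamics of Causal Fermion Systems}, Dissertation, Universit\"at Regensburg, 2017, arXiv:2006.14353.
\bibitem{mann} L.N.~Mann, \emph{Gaps in the dimensions of transformation groups}, Illinois J. Math. \textbf{10} (1966), 532--546.
\bibitem{montina} A.~Montina, \emph{Exponential complexity and ontological theories of quantum mechanics}, Phys. Rev. A \textbf{77} (2008), 022104.
\bibitem{pym} J.S.~Pym, \emph{Idempotent measures on semigroups}, Pacific J. Math. \textbf{12} (1962), 685--698.
\bibitem{WA} K.B.~Wharton and N.~Argaman, \emph{Colloquium: Bell's theorem and locally mediated reformulations of quantum mechanics}, Rev. Mod. Phys. \textbf{92} (2020), 021002.
\bibitem{WSAS} K.~Wharton, R.~Sutherland, T.~Amza and J.~Saslow, \emph{Localized covariant quantities appear to underlie quantum circuits}, arXiv:2606.29079.
\end{thebibliography}

\end{document}
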